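\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\sfe{\mathbb{S}^{n-1}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Monotonicity and concavity of valuations]{Monotonicity and concavity of translation invariant valuations on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous, translation invariant valuation on convex bodies in $\R^n$ which is homogeneous of degree $i\ge2$ and satisfies the Brunn-Minkowski inequality is monotonic. Such a valuation also satisfies the Aleksandrov-Fenchel inequality with zonoids as reference bodies, and this self-improvement characterizes zonoids. For arbitrary reference bodies, the Brunn-Minkowski inequality implies the Aleksandrov-Fenchel inequality if and only if $i\le3$ or $i\ge n-1$.
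\end{abstract}
\maketitle

\section{Introduction}

Let $\K^n$, $n\ge3$, be the space of convex bodies (non-empty compact convex sets) in $\R^n$. A non-negative functional $\F$ on $\K^n$, homogeneous of degree $i$, satisfies the \emph{Brunn-Minkowski inequality} if
\begin{equation}\label{BM}
\F((1-t)K+tL)^{1/i}\ge(1-t)\F(K)^{1/i}+t\,\F(L)^{1/i}
\end{equation}
for all $K,L\in\K^n$ and $t\in[0,1]$. The basic examples are the mixed volumes $K\mapsto V(K[i],K_1,\dots,K_{n-i})$. They have two further properties: they are monotonic with respect to set inclusion, and they satisfy the Aleksandrov-Fenchel inequality. In this paper we decide how much of this is forced by \eqref{BM} alone.

The natural setting for the question is the space $\Val_i$ of continuous, translation invariant valuations on $\K^n$ which are homogeneous of degree $i$. Each $\F\in\Val_i$ has a polarization $\F(K_1,\dots,K_i)$, and the \emph{Aleksandrov-Fenchel inequality} for $\F$, with reference bodies $\mathcal C=(C_1,\dots,C_{i-2})$, reads
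\begin{equation}\label{AF}
\F(K,L,\mathcal C)^2\ge\F(K,K,\mathcal C)\,\F(L,L,\mathcal C)\quad\text{for all }K,L\in\K^n.
\end{equation}
For inequalities of this kind beyond the classical mixed volumes, see for instance \cite{AW,BO,BOS,RSW}. Elements of $\Val_1$ are Minkowski linear, so we always take $2\le i\le n$.

The relation between \eqref{BM} and monotonicity was investigated by Colesanti, Hug and Saor\'in G\'omez for the valuations
\begin{equation}\label{area}
\F(K)=\int_{\sfe}f(u)\,S_i(K;du),\qquad f\in C(\sfe),
\end{equation}
where $S_i(K;\cdot)$ is the $i$th area measure of $K$. For $i=n-1$ they proved in \cite{CHS1} that \eqref{BM} forces $\F$ to be a mixed volume. For $i<n-1$ they characterized in \cite{CHS2} the functions $f$ for which $\F$ is monotonic, and showed that \eqref{BM} implies monotonicity if $f$ is even or has integrable weak second derivatives. When $2\le i\le n-2$, the functionals \eqref{area} form only a small part of $\Val_i$.

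\medskip

Our first result characterizes monotonicity in the whole of $\Val_i$ by a concavity property. For the volume this property is the classical linear refinement of \eqref{BM} (see \cite[Section 7.7]{Sch}).

\begin{theorem}\label{thm-mon}
A valuation $\F\in\Val_i$ is monotonic if and only if
\begin{equation}\label{canal}
\F((1-t)K+tL)\ge(1-t)\F(K)+t\,\F(L),\qquad t\in[0,1],
\end{equation}
whenever $K$ and $L$ have the same orthogonal projection onto some hyperplane.
\end{theorem}

In Section \ref{sec-BM} we turn to \eqref{BM}. As in \cite{CHS1}, we start from the weaker inequality
\begin{equation}\label{min}
\F((1-t)K+tL)\ge\min\{\F(K),\F(L)\},\qquad K,L\in\K^n,\ t\in[0,1],
\end{equation}
which involves no sign condition. Let $\BM_i$ be the set of all $\F\in\Val_i$ satisfying \eqref{min}.

\begin{theorem}\label{thm-BM}
Every $\F\in\BM_i$ is monotonic, is non-negative, and satisfies \eqref{BM}.
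\end{theorem}

The converse is false. The sum of the areas of the projections onto two orthogonal planes in $\R^4$ is monotonic, but it violates \eqref{min} for unit squares lying in these planes.

Next we show that \eqref{BM} improves itself. Recall that a \emph{zonoid} is a limit of finite sums of segments.

\begin{theorem}\label{thm-zon}
Let $\F\in\BM_i$. Then \eqref{AF} holds whenever $C_j=a_jM+Z_j$ for $j=1,\dots,i-2$, where $M\in\K^n$, $a_j\ge0$ and the $Z_j$ are zonoids. Moreover, for $2\le k\le i$ the valuation $K\mapsto\F(K[k],Z_1,\dots,Z_{i-k})$ belongs to $\BM_k$.
\end{theorem}

Since the ball is a zonoid, we obtain the following corollary. It removes the symmetry and regularity assumptions made in \cite{CHS2}.

\begin{cor}
Let $f\in C(\sfe)$ and $2\le i\le n-1$. If the functional \eqref{area} satisfies \eqref{min}, then for each $k\in\{2,\dots,i\}$ the functional $K\mapsto\int f(u)\,S_k(K;du)$ is monotonic and satisfies the Brunn-Minkowski inequality with exponent $1/k$.
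\end{cor}

The set $\BM_i$ is not convex, as the example above shows, so averaging need not preserve it. It is nevertheless preserved by suitably chosen mollifiers.

\begin{theorem}\label{thm-smooth}
Every element of $\BM_i$ is a locally uniform limit of smooth valuations in $\BM_i$.
\end{theorem}

In the last section we prove that the restriction to zonoids in Theorem \ref{thm-zon} is necessary.

\begin{theorem}\label{thm-char}
For a convex body $C\subset\R^d$ the following are equivalent.
\begin{itemize}
\item[(a)] $C$ is a zonoid.
\item[(b)] For all $n\ge d$, $3\le i\le n$ and $\F\in\BM_i$ on $\R^n\supset\R^d$, the valuation $K\mapsto\F(K[i-1],C)$ belongs to $\BM_{i-1}$.
\item[(c)] Assertion {\rm(b)} holds for $n=d+4$ and $i=4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-range}
Inequality \eqref{AF} holds for all $\F\in\BM_i$ and all reference bodies in $\R^n$ if and only if $i\le3$ or $i\ge n-1$. For $4\le i\le n-2$ there is a counterexample which is a sum of two mixed volumes, and there is also a smooth one.
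\end{theorem}

Thus, for valuations, the Aleksandrov-Fenchel inequality is strictly stronger than the Brunn-Minkowski inequality, and the difference first appears in degree four and dimension six.

\section{Preliminaries}

\subsection{Convex bodies and mixed volumes}
We refer to \cite{Sch} for background. We write $h_K$ for the support function of $K$, $K|E$ for its orthogonal projection onto a subspace $E$, $V^E$ for the mixed volume in $E$, and $K[j]$ for $j$ copies of $K$. Functions on $\sfe$ are identified with their $1$-homogeneous extensions, and are called smooth if they are of class $C^\infty$ on $\sfe$.

The space $\D$ of differences of support functions contains all smooth functions. Averaging over rotations approximates support functions by smooth ones, uniformly and in $W^{1,2}(\sfe)$, and preserves inequalities between them. For smooth $g$ let $Q(g,u)=\nabla^2g(u)+g(u)\,{\rm id}$, where $\nabla$ is the covariant derivative on $\sfe$. A body $K$ is of class $C^\infty_+$ if $h_K$ is smooth and $Q(h_K,\cdot)>0$. Such bodies are dense in $\K^n$, and for them $h_K+sg$ is a support function whenever $g$ is smooth and $|s|$ is small.

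We use three facts about mixed volumes. Let $E\subset\R^n$ be a subspace of dimension $m$. If $K_1,\dots,K_m\subset E$, then by \cite[Theorem 5.3.1]{Sch}
\begin{equation}\label{proj}
\binom nmV(K_1,\dots,K_n)=V^E(K_1,\dots,K_m)\,V^{E^\perp}(K_{m+1}|E^\perp,\dots,K_n|E^\perp).
\end{equation}
If $K_1,\dots,K_j\subset E$ with $j\le m$, and $K_y=(K-y)\cap E$, then
\begin{equation}\label{slice}
\binom njV(K[n-j],K_1,\dots,K_j)=\binom mj\int_{K|E^\perp}V^E(K_y[m-j],K_1,\dots,K_j)\,dy.
\end{equation}
This follows by applying Fubini's theorem to $K+\sum t_lK_l$ and comparing coefficients. Finally, by Shephard's theorem \cite{She}, if $v\in\R^n$ and $A_tx=x+t\langle x,v\rangle v$, then $t\mapsto V(A_tK[j],K_1,\dots,K_{n-j})$ is convex for arbitrary bodies $K,K_1,\dots,K_{n-j}$.

\subsection{Valuations}
A functional $\F$ is a valuation if $\F(K\cup L)+\F(K\cap L)=\F(K)+\F(L)$ whenever $K\cup L$ is convex. The following results can be found in \cite[Sections 6.3 and 6.4]{Sch}. The polarization of $\F\in\Val_i$ is symmetric, continuous, and Minkowski linear and translation invariant in each argument. Hence it extends to a multilinear form on $\D$, in which we write $K$ for $h_K$. Fixing $i-k$ of the bodies yields an element of $\Val_k$. Elements of $\Val_k$ vanish on bodies of dimension less than $k$, and therefore
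\begin{equation}\label{segment}
\F(I,I,\cdot,\dots,\cdot)=0\quad\text{for every segment }I.
\end{equation}
The space $\Val_n$ is spanned by the volume.

We also need two results on monotonic valuations. By McMullen \cite{McM}, every monotonic element of $\Val_{n-1}$ has the form $K\mapsto V(K[n-1],L)$ with $L\in\K^n$. By Bernig and Fu \cite[Theorem 2.12]{BF}, the homogeneous components of a monotonic, continuous, translation invariant valuation are monotonic.

\begin{lemma}\label{l-mixed}
Let $\F\in\Val_i$ be monotonic.
\begin{itemize}
\item[(a)] $\F(K_1,\dots,K_i)$ is non-negative and monotonic in each argument.
\item[(b)] If $N$ has interior points and $\F(N[k],K_{k+1},\dots,K_i)=0$, then $\F(K_1,\dots,K_i)=0$ for all $K_1,\dots,K_k$.
\item[(c)] $\F(K_1,\dots,K_{i-1},[0,v])$ depends on $K_j$ only through $K_j|v^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
The valuation $K\mapsto\F(K+K_i)$ is monotonic, and its component of degree $i-1$ is $i\,\F(K[i-1],K_i)$. Iterating the theorem of Bernig and Fu we get monotonicity in each argument. The polarization vanishes if one argument is a point, so it is non-negative. Part (b) follows because every body lies in a homothetic copy of $N$. If $K|v^\perp=K'|v^\perp$, then each of $K,K'$ lies in the sum of the other one and a segment parallel to $v$. Hence (c) follows from (a) and \eqref{segment}.
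\end{proof}

\subsection{Hyperbolic forms}
A symmetric bilinear form $q$ on $\D$ is called \emph{hyperbolic} if it is not positive definite on any two-dimensional subspace. Pointwise limits of hyperbolic forms are hyperbolic. So is every form which is negative semi-definite on the kernel of a linear functional. The classical Aleksandrov-Fenchel inequality states that the forms $V(\cdot,\cdot,K_1,\dots,K_{n-2})$ are hyperbolic; see \cite{SvH} for this point of view.

\begin{lemma}\label{l-hyp}
Let $q$ be hyperbolic, $q(b,b)\ge0$ and $q(b,\cdot)\ne0$. Then $q(g,g)\le0$ whenever $q(b,g)=0$. In particular, if $q(b,b)>0$, then
\begin{equation}\label{rcs}
q(b,g)^2\ge q(b,b)\,q(g,g)\quad\text{for all }g\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $q(b,g)=0$ and $q(g,g)>0$. Then $q$ is negative semi-definite on the $q$-orthogonal complement of $g$, which contains $b$. Thus $q(b,b)=0$, and by the Cauchy-Schwarz inequality $q(b,\cdot)$ vanishes on this complement. Hence $q(b,\cdot)=0$, a contradiction. For \eqref{rcs}, apply the first assertion to $q(b,b)g-q(b,g)b$.
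\end{proof}

For $\F\in\Val_i$ and $K\in\K^n$ we put
\[
\F_K=\F(\cdot,\cdot,K[i-2]).
\]
This form is the polarization of an element of $\Val_2$. If $K_t=(1-t)K+tL$, $g=h_L-h_K$ and $p(t)=\F(K_t)$, then
\begin{equation}\label{deriv}
p=\F_{K_t}(K_t,K_t),\qquad p'=i\,\F_{K_t}(g,K_t),\qquad p''=i(i-1)\,\F_{K_t}(g,g).
\end{equation}

\subsection{Mollification}
With the topology of locally uniform convergence, $\Val_i$ is a Banach space on which $\GL(n)$ acts continuously. A valuation $\F$ is \emph{smooth} if the map $A\mapsto\F\circ A$ from $\GL(n)$ to $\Val_i$ is of class $C^\infty$. Let $\kappa_r$, $r\in\mathbb N$, be smooth probability densities on $\GL(n)$ whose compact supports shrink to the identity. Then the valuations
\begin{equation}\label{moll}
\F^r(K)=\int_{\GL(n)}\F(AK)\,\kappa_r(A)\,dA
\end{equation}
are smooth and converge to $\F$. By a theorem of Alesker \cite[Theorem 5.2.1]{Ale}, a smooth element of $\Val_i$, $i<n$, is obtained by integrating over the normal cycle of $K$ a smooth translation invariant form of bidegree $(i,n-1-i)$ on $\R^n\times\sfe$. In degree two this has the following consequence. Integrals without a domain are taken over $\sfe$ with respect to spherical Lebesgue measure.

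\begin{lemma}\label{l-rep}
For every smooth $\G\in\Val_2$ there is a smooth field $T$ of symmetric tensors on $\sfe$ such that, for $g\in\D$ and smooth $\phi$,
\begin{align}
\G(g,\phi)&=\int g\,\tr(T\,Q(\phi,\cdot)),\label{rep1}\\
\G(g,g)&=\int\big(g^2\tr T-T(\nabla g,\nabla g)\big).\label{rep2}
\end{align}
\end{lemma}

\begin{proof}
The normal cycle of a body $K$ of class $C^\infty_+$ is parametrized by $u\mapsto(Dh_K(u),u)$, where $D$ is the Euclidean gradient. This map has differential $(Q(h_K,u),{\rm id})$. Hence $\G(K)=\int\pi_u(Q(h_K,u))$, where $\pi_u$ is a linear combination of $2\times2$ minors depending smoothly on $u$. Polarizing and integrating by parts, we get $\G(g,\phi)=\int g\,\LL\phi$ for smooth $g$ and $\phi$, where $\LL$ is a real, formally self-adjoint differential operator of order at most four.

The symbol of order four of $\LL$ is $\pi_u(\xi\otimes\xi)=0$. By self-adjointness the symbol of order three equals its own negative, so $\LL$ has order at most two. Both $\LL$ and $Q$ annihilate linear functions, and these realize every value and gradient at a given point. Therefore $\LL\phi=\tr(T\,Q(\phi,\cdot))$ for some $T$. Using self-adjointness again, $\LL\phi={\rm div}(T\nabla\phi)+\phi\tr T$. This proves both formulas for smooth $g$, and the general case follows by approximation.
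\end{proof}

Applying \eqref{rep1} to $\G^r$ and letting $r\to\infty$, we see that every $\G\in\Val_2$ is local in the following sense: for $g\in\D$ and smooth $\phi$,
\begin{equation}\label{local}
\G(g,\phi)=0\quad\text{if $g$ agrees with a linear function on the support of $\phi$.}
\end{equation}

\section{Conditions for monotonicity}

In this section we prove Theorem \ref{thm-mon}. Given $\G\in\Val_2$, we call $u\in\sfe$ \emph{exceptional} if every neighbourhood of $u$ contains the support of a smooth function $\phi$ with $\G(\phi,\phi)>0$. The use of rapidly oscillating test functions in the next proof is taken from \cite{CHS1,CHS2}.

\begin{lemma}\label{l-pos}
Suppose that $\G\in\Val_2$ has at most one exceptional point. Then $\G(g,L)\ge0$ for all $L\in\K^n$ and all non-negative $g\in\D$.
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ is smooth. Fix $u_0\in\sfe$ such that no other point is exceptional, and let $u\ne u_0$. We have
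\[
\G^r(\phi,\phi)=\int_{\GL(n)}\G(\phi\circ A^t,\phi\circ A^t)\,\kappa_r(A)\,dA.
\]
Hence there is an open neighbourhood $U$ of $u$ such that, for all large $r$, $\G^r(\phi,\phi)\le0$ for every smooth $\phi$ supported in $U$. Let $T_r$ be the tensor field of $\G^r$, let $\ell$ be a linear function, and put $\phi_1=\phi\cos(\lambda\ell)$ and $\phi_2=\phi\sin(\lambda\ell)$ on $\sfe$. By \eqref{rep2},
\[
0\ge\G^r(\phi_1,\phi_1)+\G^r(\phi_2,\phi_2)=\G^r(\phi,\phi)-\lambda^2\int\phi^2\,T_r(\nabla\ell,\nabla\ell).
\]
Letting $\lambda\to\infty$ and varying $\phi$ and $\ell$, we find that $T_r\ge0$ on $U$.

If $g\ge0$ is supported in $U$, then \eqref{rep1} gives $\G^r(g,L)\ge0$ for $L$ of class $C^\infty_+$. Passing to limits, $\G(g,L)\ge0$ for all $L$. By a partition of unity, the assertion holds whenever $g$ vanishes near $u_0$.

It remains to deal with the point $u_0$. Choose $x\in L$ with $\langle x,u_0\rangle=h_L(u_0)$, and let $L_\epsilon$ be the convex hull of $L$ and $x+\epsilon u_0$, where $\epsilon>0$. Then $h_{L_\epsilon}$ is linear on a neighbourhood of $u_0$. Let $\eta$ be smooth and supported in this neighbourhood, with $0\le\eta\le1$ and $\eta=1$ near $u_0$. By \eqref{local},
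\[
\G(g,L_\epsilon)=\G((1-\eta)g,L_\epsilon)\ge0.
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{prop}\label{p-mon}
Let $\F\in\Val_i$. If $\F_K$ has at most one exceptional point for each $K\in\K^n$, then $\F$ is monotonic.
\end{prop}

\begin{proof}
If $K\subset L$, then $g\ge0$ in \eqref{deriv}, and $p'\ge0$ by Lemma \ref{l-pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mon}]
Assume \eqref{canal}. Let $\phi$ be smooth and supported in an open hemisphere with pole $v$, and let $K$ be of class $C^\infty_+$. The bodies with support functions $h_K+s\phi$, $|s|$ small, have the same projection onto $v^\perp$. Hence $\F_K(\phi,\phi)\le0$. By continuity this holds for all $K\in\K^n$. So $\F_K$ has no exceptional point, and Proposition \ref{p-mon} applies.

Conversely, let $\F$ be monotonic. By \eqref{deriv} it suffices to show that $\G(g,g)\le0$ if $\G=\F_N$ for some $N\in\K^n$ and $g\in\D$ vanishes on a hyperplane $v^\perp$. By Lemma \ref{l-mixed}, $\G$ is monotonic in each argument, and so is $\G^r$. Thus \eqref{rep1} gives $\tr(T_r\,Q(h_L,\cdot))\ge0$ for every ellipsoid $L$. At a given point $u$, the matrix $Q(h_L,u)$ is an arbitrary positive definite matrix, so $T_r\ge0$.

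The function $\ell=\langle\cdot,v\rangle$ solves ${\rm div}(T_r\nabla\ell)+\ell\tr T_r=0$. Let $\psi$ be a Lipschitz function vanishing near $\sfe\cap v^\perp$. Testing the equation with $\ell\psi^2$ gives
\[
\int\big((\ell\psi)^2\tr T_r-T_r(\nabla(\ell\psi),\nabla(\ell\psi))\big)=-\int\ell^2\,T_r(\nabla\psi,\nabla\psi)\le0.
\]
Since $g$ is Lipschitz and vanishes on $v^\perp$, it is a limit in $W^{1,2}(\sfe)$ of such functions $\ell\psi$. Hence $\G^r(g,g)\le0$ by \eqref{rep2}, and we let $r\to\infty$.
\end{proof}

\section{Consequences of concavity}\label{sec-BM}

This section contains the proofs of Theorems \ref{thm-BM}, \ref{thm-zon} and \ref{thm-smooth}. Theorem \ref{thm-BM} is part of the following statement.

\begin{prop}\label{p-hyp}
For $\F\in\Val_i$ the following are equivalent.
\begin{itemize}
\item[(a)] $\F\in\BM_i$.
\item[(b)] $\F_K$ is hyperbolic for every $K\in\K^n$.
\item[(c)] $\F$ is monotonic, is non-negative, and satisfies \eqref{BM}.
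\end{itemize}
\end{prop}

\begin{proof}
Assume (a). Let $K$ be of class $C^\infty_+$ and let $\phi$ be smooth with $\F_K(\phi,K)=0$. If $\F_K(\phi,\phi)>0$, then for small $s>0$ the values of $\F$ at the two bodies with support functions $h_K\pm s\phi$ exceed $\F(K)$, contrary to \eqref{min}. So $\F_K$ is not positive definite on any plane of smooth functions. Positive definiteness on a plane would persist under approximation of $K$ and of a basis of the plane, and (b) follows.

Assume (b). By \eqref{local}, two exceptional points of $\F_K$ would yield two $\F_K$-orthogonal functions with positive squares. Hence $\F$ is monotonic by Proposition \ref{p-mon}, and its polarization is non-negative by Lemma \ref{l-mixed}. The polynomial $p$ in \eqref{deriv} is therefore either zero or positive on $(0,1)$. In the second case \eqref{rcs} gives $p\,p''\le\frac{i-1}i(p')^2$, so $p^{1/i}$ is concave. This proves (c), which clearly implies (a).
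\end{proof}

By continuity, it is enough to verify (b) for bodies $K$ with interior points.

The next lemma adapts an argument of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} on sums of log-concave polynomials; see also \cite{BH}.

\begin{lemma}\label{l-sum}
Let $\F\in\Val_i$, $i\ge3$, be monotonic, and let $\theta=\F(\cdot,\cdot,\cdot,K_1,\dots,K_{i-3})$. Let $N,Z\in\K^n$, where $N$ has interior points. If $\theta(\cdot,\cdot,N)$ and $\theta(\cdot,\cdot,Z)$ are hyperbolic, then so is $\theta(\cdot,\cdot,N+Z)$.
\end{lemma}

\begin{proof}
Put $\lambda=\theta(\cdot,N,Z)$. If $\lambda=0$, then $\theta(\cdot,\cdot,Z)=0$ by Lemma \ref{l-mixed}(b). Otherwise we apply Lemma \ref{l-hyp} to the first form with $b=h_Z$ and to the second with $b=h_N$. Both forms are negative semi-definite on $\ker\lambda$, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zon}]
We show that $\F(\cdot,\cdot,C_1,\dots,C_{i-2})$ is hyperbolic. By \eqref{rcs} and non-negativity this gives \eqref{AF}. With $M=K$ it also gives the second assertion, by Proposition \ref{p-hyp}. We may assume that $i\ge3$ and, by continuity, that $M$ has interior points, that all $a_j$ are positive, and that all $Z_j$ are finite sums of segments.

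For a segment $I$, \eqref{segment} yields
\[
\F_{K+tI}=\F_K+(i-2)\,t\,\F(\cdot,\cdot,K[i-3],I).
\]
Dividing by $t$ and letting $t\to\infty$, we see that $K\mapsto\F(K[i-1],I)$ belongs to $\BM_{i-1}$. By iteration, the form in question is hyperbolic if each reference body is either $M$ or a segment.

Suppose that it is hyperbolic whenever the first $j-1$ reference bodies are $C_1,\dots,C_{j-1}$ and each of the others is $M$ or a segment. Fix such a choice in all places but the $j$th. In the $j$th place we start with $a_jM$ and add the segments of $Z_j$ one at a time, using Lemma \ref{l-sum}. This proves the same statement with $j$ in place of $j-1$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Let $\F\in\BM_i$, $v\in\sfe$ and $I=[0,v]$. For $\|\xi\|<1$ put $A^v_\xi x=x+\langle\xi,x\rangle v$. We claim that
\[
\int(\F\circ A^v_\xi)\,\nu(d\xi)\in\BM_i
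\]
for every probability measure $\nu$ with compact support in the open unit ball.

Let $K$ have interior points, and put $q_\xi=(\F\circ A^v_\xi)_K$ and $\lambda=\F_K(\cdot,I)$. Each $q_\xi$ is hyperbolic, and $q_\xi(I,I)=0$. Since $A^v_\xi$ does not change projections onto $v^\perp$, Lemma \ref{l-mixed}(c) gives
\[
q_\xi(\cdot,I)=(1+\langle\xi,v\rangle)\,\lambda.
\]
If $\lambda\ne0$, then all $q_\xi$ are negative semi-definite on $\ker\lambda$ by Lemma \ref{l-hyp}, so their average is hyperbolic. If $\lambda=0$, then by Lemma \ref{l-mixed}(b) the addition of a segment parallel to $v$ never changes the value of $\F$. By monotonicity $\F(L)$ then depends only on $L|v^\perp$, and $\F\circ A_\xi^v=\F$. This proves the claim.

We apply the claim successively to the vectors $e_1,\dots,e_n$ of an orthonormal basis, with a measure $\nu$ having a smooth density supported near $0$. The differential at $0$ of the map
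\[
(\xi_1,\dots,\xi_n)\mapsto A^{e_1}_{\xi_1}\cdots A^{e_n}_{\xi_n}\in\GL(n)
\]
sends $(\xi_1,\dots,\xi_n)$ to the matrix with these rows. So this map is a diffeomorphism near $0$, and the resulting element of $\BM_i$ has the form \eqref{moll}. Shrinking the support of $\nu$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm-char} and \ref{thm-range}}

We first construct a non-negative valuation of degree two whose polarization is negative at a prescribed non-zonoid and a triangle. That non-negativity, unlike monotonicity, can be lost in the polynomial expansion of a valuation was discovered by Parapatits and Wannerer \cite{PW}.

Let $X=\R^d$ with $d\ge2$, $Y=\R^2$ and $E=X\oplus Y$, and let $B_X$, $B_Y$ be the unit balls of $X$ and $Y$. Functions on $X$ or $Y$ are extended to $E$ by composition with the orthogonal projections. For bodies $K,L\subset E$ put
\[
W_{K,L}(g,g')=V^E(g,g',K,L,B_X[d-2]).
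\]

\begin{lemma}\label{l-chi}
Let $C\subset X$ be a convex body which is not a zonoid. Then there are a triangle $\Delta\subset Y$ and functions $g_1,\dots,g_4$, each the sum of a smooth function on $X$ and a smooth function on $Y$, such that $\chi(K,L)=\sum_jW_{K,L}(g_j,g_j)$ satisfies
\[
\chi(C,\Delta)<0\qquad\text{and}\qquad\chi(K,K)\ge0\quad\text{for all }K\subset E.
\]
\end{lemma}

\begin{proof}
The first area measure in $X$ is Minkowski linear, is weakly continuous, and determines a convex body up to translation. Hence the normalized first area measure of $C$ lies outside the compact convex set of normalized first area measures of zonoids. By separation and approximation there is a smooth function $\beta$ on $X$ with $|\beta|\le h_{B_X}$ and
\begin{equation}\label{beta}
V^X(\beta,C,B_X[d-2])<0\le V^X(\beta,[0,v],B_X[d-2])\quad\text{for all }v\in X.
\end{equation}
Define $\rho$ on $Y$ by $\rho(\cos\alpha,\sin\alpha)=1-\cos3\alpha$, and let $\Delta$ be a triangle whose outer unit normals are the three zeros of $\rho$. Then $\rho\ge0$, $V^Y(\rho,\Delta)=0$, and $\rho(w)+\rho(-w)=2$ for unit vectors $w\in Y$. Put
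\[
\chi_0(K,L)=W_{K,L}(\beta,B_Y)+W_{K,L}(B_X,\rho).
\]
By \eqref{proj}, $\chi_0(C,\Delta)$ is a positive multiple of $V^X(\beta,C,B_X[d-2])\,V^Y(B_Y,\Delta)$, so it is negative.

We have $\chi_0(K,K)\ge0$ in the following two cases.

(i) \emph{$K$ lies in $H=\R v\oplus Y$ for a unit vector $v\in X$.} If $g$ is a function on $X$ and $g'$ is a function on $Y$, then by \eqref{proj} $W_{K,K}(g,g')$ is a positive multiple of
\[
V^H(K,K,g')\,V^X(g,[0,v],B_X[d-2]).
\]
Both terms of $\chi_0(K,K)$ are thus non-negative, by \eqref{beta} and $\rho\ge0$.

(ii) \emph{$K$ lies in $H=E\cap w^\perp$ for a unit vector $w\in Y$.} Now $W_{K,K}(g,g')$ is a fixed positive multiple of
\[
V^H(K,K,g,B_X[d-2])\,\big(g'(w)+g'(-w)\big).
\]
Hence $\chi_0(K,K)$ is a positive multiple of $V^H(K,K,\beta+h_{B_X},B_X[d-2])\ge0$.

Let $a(K)$ and $b(K)$ be the second intrinsic volumes of $K|X$ and $K|Y$. We claim that there is a constant $\gamma$ such that
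\begin{equation}\label{lower}
\chi_0(K,K)\ge-\gamma\sqrt{a(K)\,b(K)}\quad\text{for all }K\subset E.
\end{equation}
If one of the two projections is a point, this follows from (i) or (ii). If $X$ and $Y$ are dilated by factors $s,t>0$, then both sides of \eqref{lower} are multiplied by $st$. So we may assume that both projections have diameter one.

After a translation, $0\in K$ and $[0,v]\subset K|X$ for a unit vector $v$. Every triangle in $K|X$ has area at most $a(K)$, so $K|X$ lies within distance $2a(K)$ of $\R v$. Thus $K$ is at Hausdorff distance at most $2a(K)$ from $K|(\R v\oplus Y)$. Both bodies lie in the ball of radius two, where mixed volumes are Lipschitz. By (i), $\chi_0(K,K)\ge-\gamma\,a(K)$ with $\gamma$ independent of $K$. In the same way (ii) gives $\chi_0(K,K)\ge-\gamma\,b(K)$, and \eqref{lower} follows.

Finally, for $R>0$ let
\[
g_1=\beta+h_{B_Y},\quad g_2=h_{B_X}+\rho,\quad g_3=R(h_{B_X}+h_{B_Y}),\quad g_4=R(h_{B_X}-h_{B_Y}).
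\]
By \eqref{proj}, $W_{K,K}(g,g)$ is a constant multiple of $b(K)$ if $g$ is a function on $X$, and of $a(K)$ if $g$ is a function on $Y$. The constants are positive for $g=h_{B_X}$ and $g=h_{B_Y}$. In both cases $W_{C,\Delta}(g,g)=0$. Hence $\chi(C,\Delta)=2\chi_0(C,\Delta)<0$, and
\[
\chi(K,K)=2\chi_0(K,K)+(c_1R^2+c_2)\,a(K)+(c_3R^2+c_4)\,b(K)
\]
with constants $c_j$ such that $c_1,c_3>0$. By \eqref{lower} this is non-negative for all $K$ if $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-char}]
Theorem \ref{thm-zon} shows that (a) implies (b), and (c) is a special case of (b). Assume that $C$ is not a zonoid, so that $d\ge2$. We use the notation of Lemma \ref{l-chi} and write $\R^n=E\oplus\R e\oplus\R e'$, where $n=d+4$ and $e,e'$ are orthonormal. We construct $\F\in\BM_4$ such that $\F(\cdot,\cdot,C,\Delta)$ is not hyperbolic. By Proposition \ref{p-hyp}, this disproves (c).

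\medskip

\emph{Step 1: the valuation.} Let $P=B_X+B_Y$, $\omega(s)=1-s^2/2$ and $\sigma=\int_{-1}^1\omega(s)^2\,ds$. Choose even polynomials $\tau_1,\dots,\tau_4$ which vanish at $0$, are orthonormal in $L^2([-1,1])$, and are orthogonal to $\omega$. For small $\epsilon>0$, the function
\[
\omega(s)\,h_P+\epsilon\sum_{j=1}^4\tau_j(s)\,g_j,\qquad s\in[-1,1],
\]
is the support function of a body $M_s\subset E$ with interior points in $E$, since its parts on $X$ and on $Y$ are small smooth perturbations of support functions of balls. For small $\epsilon$ it is also concave in $s$, and it is even in $s$. Therefore $M=\bigcup_s(M_s+se)$ is a convex body, symmetric with respect to $E$, with $M|E=M_0=P$. By the choice of the $\tau_j$,
\begin{equation}\label{int}
\int_{-1}^1W_{K,L}(M_s,M_s)\,ds=\sigma\,W_{K,L}(P,P)+\epsilon^2\chi(K,L).
\end{equation}
Put $I=[0,3\sigma e]$ and $J=[0,e']$, and define $\F\in\Val_4$ by
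\begin{equation}\label{example}
\F(K)=V(K[4],M,M,B_X[d-2])+V(K[4],M+I,J,B_X[d-2]).
\end{equation}
For fixed $K,L\in\K^n$ we abbreviate
\[
[f_1,f_2,f_3,f_4]=V(f_1,f_2,f_3,f_4,K,L,B_X[d-2]).
\]
Then $q=\F(\cdot,\cdot,K,L)$ is the sum of the three hyperbolic forms
\[
q_0=[\cdot,\cdot,M,M],\qquad q_1=[\cdot,\cdot,M,J],\qquad q_2=[\cdot,\cdot,I,J].
\]
Let $\mu=[M,M,M,J]$. If $\mu>0$, we set $c=[M,M,I,J]/\mu$ and $g_0=h_I-c\,h_M$. By \eqref{segment},
\begin{equation}\label{g0}
[g_0,M,M,J]=0,\qquad q_1(g_0,g_0)=-c^2\mu,\qquad q_2(g_0,g_0)=c^3\mu.
\end{equation}

\medskip

\emph{Step 2: the size of $c$.} By \eqref{proj}, for all $K,L$,
\begin{equation}\label{num}
[M,M,I,J]=\frac{3\sigma}{n(n-1)}\,W_{K|E,\,L|E}(P,P).
\end{equation}
If $K,L\subset E$, then \eqref{proj}, \eqref{slice} and \eqref{int} give
\begin{equation}\label{den}
\mu=\frac3{n(n-1)}\int_{-1}^1W_{K,L}(M_s,M_s)\,ds=[M,M,I,J]+\frac{3\epsilon^2}{n(n-1)}\,\chi(K,L).
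\end{equation}
For $(K,L)=(C,\Delta)$ the integrand is positive and $\chi(C,\Delta)<0$. So in this case $\mu>0$ and $c>1$.

Now let $K=L$ have interior points. By \eqref{proj}, $\mu$ does not change if $K$ is replaced by $K'=K|e'^\perp$. Consider the bodies $K^t=\{x+tse:\ x\in E,\ x+se\in K'\}$. The value of $\mu$ for the pair $(K^t,K^t)$ is convex in $t$ by Shephard's theorem, and it is even in $t$ by the symmetry of $M$. So its value at $K^1=K'$ is at least its value at $K^0=K|E$. Since $\chi(K|E,K|E)\ge0$, it follows from \eqref{num} and \eqref{den} that $\mu>0$ and $0<c\le1$.

\medskip

\emph{Step 3: $\F$ belongs to $\BM_4$.} Let $K=L$ have interior points, and let $g\in\D$ satisfy $[g,M,M,J]=0$. It suffices to prove that $q(g,g)\le0$.

Since $q_0(J,J)=0$, $q_0(J,M)=\mu>0$ and $q_0(J,g)=0$, Lemma \ref{l-hyp} gives $q_0(g,g)\le0$. By the same lemma, $q_1$ is negative semi-definite on the $q_1$-orthogonal complement of $h_M$, which contains $g$ and $g_0$. The Cauchy-Schwarz inequality and \eqref{g0} yield
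\[
q_2(g,M)^2=q_1(g,g_0)^2\le-c^2\mu\,q_1(g,g).
\]
As $q_2(M,M)=c\mu>0$, inequality \eqref{rcs} gives
\[
q_2(g,g)\le\frac{q_2(g,M)^2}{c\mu}\le-c\,q_1(g,g).
\]
Thus $q(g,g)\le(1-c)\,q_1(g,g)\le0$.

\medskip

\emph{Step 4: failure of hyperbolicity.} Let $(K,L)=(C,\Delta)$. Then $q_0(g_0,g_0)=0$, because all the bodies involved lie in the hyperplane $e'^\perp$. By \eqref{g0} and Step 2,
\[
q(g_0,g_0)=c^2(c-1)\mu>0.
\]
On the other hand, \eqref{segment} gives $q(J,\cdot)=[\cdot,M,M,J]$. Hence $q(J,J)=0$, $q(J,M)>0$ and $q(J,g_0)=0$. By Lemma \ref{l-hyp}, $q$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
If $i\le3$, there is at most one reference body, and \eqref{AF} is contained in Theorem \ref{thm-zon}. If $i\ge n-1$, then every $\F\in\BM_i$ is monotonic by Theorem \ref{thm-BM}. Hence $\F$ is a mixed volume or a non-negative multiple of the volume, and \eqref{AF} is the classical inequality.

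Let $4\le i\le n-2$. Take $d=2$ and a triangle $C$ in the preceding proof, and let $\F$ be the valuation \eqref{example} on $\R^6$. Then \eqref{AF} fails for $\F$ with reference bodies $C,\Delta$. Indeed, otherwise $K\mapsto\F(K,K,C,\Delta)$ would belong to $\BM_2$, and its polarization would be hyperbolic.

On $\R^{i+2}=\R^6\oplus\R^{i-4}$ define
\[
\G(K)=V(K[i],M,M)+V(K[i],M+I,J).
\]
For $i=4$ this is $\F$. For $i>4$, \eqref{slice} shows that $\G(K)$ is a positive multiple of $\int\F(K_y)\,dy$, where $K_y=(K-y)\cap\R^6$, $y\in\R^{i-4}$, and $\F(\emptyset)=0$. We have
\[
((1-t)K+tL)_{(1-t)y+tz}\supset(1-t)K_y+tL_z.
\]
Since $\F$ is monotonic and satisfies \eqref{BM}, the Pr\'ekopa-Leindler inequality gives $\G((1-t)K+tL)\ge\G(K)^{1-t}\G(L)^t$. Hence $\G\in\BM_i$.

Let $I_1,\dots,I_{i-4}$ be segments spanning $\R^{i-4}$. By \eqref{proj}, for bodies in $\R^6$ the form $\G(\cdot,\cdot,\cdot,\cdot,I_1,\dots,I_{i-4})$ is a positive multiple of the polarization of $\F$. So $\G$ violates \eqref{AF}.

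The valuation $K\mapsto\G(K|\R^{i+2})$ is then a counterexample on $\R^n$, and by \eqref{proj} it is a sum of two mixed volumes. The failure of \eqref{AF} is a strict inequality involving finitely many bodies, so Theorem \ref{thm-smooth} provides a smooth counterexample as well.
\end{proof}

\end{document}
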